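\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}

\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\dd{\mathfrak d}
\def\sltwo{\mathfrak{sl}_2}
\def\U{\mathcal U}
\def\ad{\mathrm{ad}\,}
\def\pf{\noindent {\it Proof:} }
\def\epf{\hfill $\Box$ \medskip}

\begin{document}
\title{\bf The Tetrahedron algebra, the Onsager \\ algebra, and the primitive ideals \\ of current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ denote a finitely generated commutative $\C$-algebra, and let $L$ denote a Lie algebra over $A$ that is finitely generated as an $A$-module. We show that every primitive ideal of the enveloping algebra $U(L)$ is generated by elements of degree at most one, together with an ideal that comes from a finite dimensional Lie algebra. We use this to classify the primitive ideals of $U(\g\otimes A)$ for every finite dimensional simple $\g$ and every $A$. For the Tetrahedron algebra, the Onsager algebra, and the loop algebras we also obtain all prime ideals. For these algebras an irreducible module either has annihilator zero in $U(L)$, or is a module for a finite dimensional quotient of $L$.
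\end{abstract}

\section{Introduction}

\noindent
The Onsager algebra $O$ first appeared in the solution of the planar Ising model \cite{Onsager}. Davies \cite{Davies} found its finite dimensional irreducible modules, and Date and Roan \cite{DR} studied its ideals. In \cite{HT} Hartwig and Terwilliger introduced the Tetrahedron algebra $\boxtimes$. They identified it with the three-point loop algebra $\sltwo\otimes\C[T,T^{-1},(T-1)^{-1}]$, and they decomposed it into three copies of $O$. They also asked for the ideals of $\boxtimes$ \cite[Problem 13.3]{HT}, and these were found by Elduque \cite{Elduque}. Hartwig \cite{Hartwig} classified the finite dimensional irreducible $\boxtimes$-modules and related them to tridiagonal pairs. Neher, Savage and Senesi \cite{NSS} later classified the finite dimensional irreducible modules for all equivariant map algebras.

\medskip
\noindent
These results say little about irreducible modules of infinite dimension. The standard way to organize all the irreducible modules for a Lie algebra $L$ is to classify their annihilators in $U(L)$. The annihilators are called {\it primitive ideals}. For $L$ of finite dimension they are the subject of a large theory \cite{Dixmier}. Much less is known for loop algebras and their relatives, whose enveloping algebras are not noetherian. Chari \cite{Chari} found the annihilators of the Verma modules for an affine Lie algebra. The strongest results we know are due to Biswal and Sierra \cite{BS}. They proved that the enveloping algebra of an affine Lie algebra becomes simple when the level is fixed and nonzero. For loop algebras and for $\g\otimes\C[t]$ they proved that each proper quotient of the enveloping algebra has polynomial growth. This shows that the nonzero ideals are large, but it does not identify them.

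\medskip
\noindent
In this paper we identify the primitive ideals. Our setting is the following.

\begin{definition}
\label{def:current}
\rm
Let $A$ denote a finitely generated commutative $\C$-algebra. A {\it current algebra} over $A$ is a finitely generated $A$-module $L$ together with an $A$-bilinear Lie bracket. We say that $L$ is {\it of curve type} whenever $A=\C[t]$, the $A$-module $L$ is free, and the Lie algebra $\C(t)\otimes_{\C[t]}L$ is simple.
\end{definition}

\noindent
We regard $L$ as a Lie algebra over $\C$, and we form $U(L)$ over $\C$. The algebras $O$ and $\boxtimes$ are of curve type, as are the twisted and untwisted loop algebras. Let $\g$ denote a finite dimensional simple Lie algebra. Our results are as follows.

\begin{itemize}
\item
Let $L$ denote any current algebra and let $P$ denote a primitive ideal of $U(L)$. Then $L$ has an ideal $D$, with finite dimensional image in $U(L)/P$, such that $P$ is generated by $P\cap U(D)$. The same holds for central extensions by local cocycles, such as the toroidal Lie algebras (Theorem \ref{thm:control}).
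\item
For $L$ of curve type, the primitive ideals of $U(L)$ are $0$ and the preimages of the primitive ideals of $U(L/pL)$, $0\neq p\in\C[t]$ (Theorem \ref{thm:curveprim}). The nonzero prime ideals come from an explicit sequence of noetherian algebras, and the semiprime ideals satisfy the ascending chain condition (Theorem \ref{thm:curveprime}).
\item
The primitive ideals of $U(\boxtimes)$ and $U(O)$ are given by an explicit list (Theorems \ref{thm:tet}, \ref{thm:ons}).
\item
For every $A$, the primitive ideals of $U(\g\otimes A)$ correspond bijectively to pairs consisting of an ideal of $A$ and a datum attached to a finite dimensional Lie algebra (Theorem \ref{thm:map}).
\item
The simplicity theorem of Biswal and Sierra holds on every smooth affine curve (Theorem \ref{thm:simple}).
\end{itemize}

\noindent
The first result is modeled on theorems of Zalesskii \cite{Zal} and Roseblade \cite{Rose}, in which a faithful prime ideal of a group algebra is generated by its intersection with the group algebra of a small normal subgroup. Related methods for enveloping algebras appear in \cite{BP}. Our proof has two steps. We first turn a single relation in a quotient of $U(L)$ into a relation that remains true when arbitrary elements are inserted between its factors. This is done with operators that resemble the differentiators of Billig and Futorny \cite{BF}. We then use the classical fact, due to Martindale \cite{Mart} for prime rings, that such a relation forces a linear dependence.

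\medskip
\noindent
We classify annihilators and not the irreducible modules themselves. Also, for an arbitrary current algebra we prove that each primitive ideal has the stated form, but we decide which ideals of this form are primitive only in the cases listed above.

\section{Current algebras}

\noindent
This section contains our conventions, some commutative algebra, and the main examples.

\medskip
\noindent
Unadorned tensor products are over $\C$. Ideals of associative algebras are two-sided. An ideal of a current algebra is a $\C$-subspace, and is not required to be an $A$-submodule. An ideal $I$ of $A$ is {\it cofinite} whenever $\dim A/I<\infty$. We write $\dd$ for the kernel of the multiplication map $A\otimes A\to A$. Given $t\in A$ and an $A$-module $M$, we write $t_i$ for the action of $t$ on the $i$th factor of $M^{\otimes m}$. The letter $\lambda$ denotes an indeterminate.

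\begin{lemma}
\label{lem:comm}
For finitely generated $A$-modules $M,M'$ the following hold.
\begin{enumerate}
\item[\rm (i)] The elements of $M$ that are killed by a cofinite ideal form a finite dimensional submodule $M_0$. It contains every finite dimensional submodule.
\item[\rm (ii)] There exists $t\in A$ such that, for all $m\geq 1$, every nonzero polynomial in $t_1,\ldots,t_m$ acts injectively on $(M/M_0)^{\otimes m}$.
\item[\rm (iii)] For $N\geq 1$ the quotient $(M\otimes M')/\dd^N(M\otimes M')$ is finitely generated over $A$, where $A$ acts on the first factor.
\end{enumerate}
\end{lemma}
\pf
(i) The submodule $M_0$ is finitely generated since $A$ is noetherian.
\\
(ii) The module $M/M_0$ has no nonzero finite dimensional submodule, so none of its finitely many associated primes $\mathfrak p$ is maximal. Pick $t$ outside all the proper subspaces $\C1+\mathfrak p$. Then $M/M_0$ is torsion-free over $\C[\lambda]$, with $\lambda$ acting as $t$. Hence it is a directed union of free $\C[\lambda]$-modules, and the assertion follows.
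\\
(iii) Each $\dd^j(M\otimes M')/\dd^{j+1}(M\otimes M')$ is finitely generated over $(A\otimes A)/\dd=A$.
\epf

\begin{definition}
\label{def:local}
\rm
Let $L$ denote a current algebra over $A$. A $2$-cocycle $\omega:L\otimes L\to\C$ is called {\it local} whenever it vanishes on $\dd^N(L\otimes L)$ for some $N\geq 1$. Given such an $\omega$, let $\U$ denote the associative algebra generated by the vector space $L$ subject to
\[
xy-yx=[x,y]+\omega(x\otimes y)1\qquad\qquad x,y\in L.
\]
For a Lie subalgebra $D\subseteq L$ let $\U(D)$ denote the subalgebra of $\U$ generated by $D$.
\end{definition}

\noindent
The algebra $\U$ is the enveloping algebra of the central extension defined by $\omega$, with the central generator set equal to $1$. It has a PBW basis, and its dimension is at most countable. For $\omega=0$ we have $\U=U(L)$. The symbol $[\,,\,]$ will always mean the bracket of $L$.

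\begin{example}
\label{ex:map}
\rm
For any finite dimensional Lie algebra $\mathfrak a$, the Lie algebra $\mathfrak a\otimes A$ is a current algebra. If a finite group $\Gamma$ acts on $\mathfrak a$ and $A$, then $(\mathfrak a\otimes A)^\Gamma$ is a current algebra over $A^\Gamma$.

Now assume that $\mathfrak a=\g$ is simple, that $A$ is the coordinate ring of an irreducible affine curve, and that $\Gamma$ is faithful on $A$. By Noether normalization $A^\Gamma$ is finite over some $\C[t]$, and by Galois descent $(\g\otimes A)^\Gamma$ is of curve type over $\C[t]$. This covers $\boxtimes$, the twisted and untwisted loop algebras, and the generalized Onsager algebras of untwisted affine type \cite{Stokman}, including $O$.
\end{example}

\begin{example}
\label{ex:cocycle}
\rm
Let $\kappa$ denote the Killing form of $\g$. Let $\ell$ denote a linear functional on the K\"ahler differentials $\Omega_A$ such that $\ell(dA)=0$. Then
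\[
\omega_\ell\bigl((x\otimes a)\otimes(y\otimes b)\bigr)=\kappa(x,y)\,\ell(b\,da)
\]
is a local cocycle on $\g\otimes A$, with $N=2$. Every $2$-cocycle on $\g\otimes A$ is cohomologous to one of these \cite{Kassel}.
\end{example}

\section{Tensor identities}

\noindent
Here we recall how relations of a certain strong kind force linear dependence.

\begin{definition}
\rm
Let $R$ denote an algebra. For $\tau\in R^{\otimes(m+1)}$ and $u_1,\ldots,u_m\in R$ define $\tau(u_1,\ldots,u_m)\in R$ to be linear in $\tau$, with
\[
(r_0\otimes r_1\otimes\cdots\otimes r_m)(u_1,\ldots,u_m)=r_0u_1r_1\cdots u_mr_m.
\]
We call $\tau$ a {\it tensor identity} of $R$ whenever $\tau(u_1,\ldots,u_m)=0$ for all $u_1,\ldots,u_m\in R$.
\end{definition}

\begin{lemma}
\label{lem:prim}
A primitive algebra $R$ of at most countable dimension has no nonzero tensor identity. In particular its center is $\C1$.
\end{lemma}
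\pf
Let $V$ denote a faithful irreducible $R$-module. Then $\mathrm{End}_R(V)=\C$, since $\dim V$ is at most countable. We first claim:
\begin{equation}
\label{eq:star}
\mbox{if the $a_i$ are independent and $\textstyle\sum_i a_iub_i=0$ for all $u\in R$, then all $b_i=0$.}
\end{equation}
Suppose $b_1\neq0$. Pick $v\in V$ and a functional $\ell$ on $V$ with $\ell(b_1v)\neq0$. Given $w\in V$, the density theorem provides $u\in R$ such that $ub_iv=\ell(b_iv)w$ for all $i$. Thus $\sum_i\ell(b_iv)a_i$ kills every $w$, a contradiction. This proves (\ref{eq:star}).

Write a tensor identity as $\sum_i a_i\otimes\tau_i$ with the $a_i$ independent. By (\ref{eq:star}) each $\tau_i$ is a tensor identity, so it is zero by induction on $m$. For the last assertion, a central element $z$ gives the identity $z\otimes1-1\otimes z$.
\epf

\noindent
A prime algebra $R$ has an {\it extended centroid} $F$, which is a field, and a {\it central closure} $S=RF$, which is a prime $F$-algebra containing $R$. Martindale proved that (\ref{eq:star}) holds for $a_i,b_i\in S$ if independence is taken over $F$; see \cite{Mart} or \cite[Section 2.3]{BMM}. The same induction gives the following.

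\begin{lemma}
\label{lem:prime}
Every tensor identity of a prime algebra $R$ has image zero in $S\otimes_F\cdots\otimes_FS$.
\end{lemma}

\section{From a relation to a tensor identity}

\noindent
This section contains the main computation. Fix $L,\omega,N,\U$ as in Definition \ref{def:local}, and let $R$ denote an arbitrary quotient of $\U$.

\medskip
\noindent
We use the same letter for an element of $L$ and its image in $R$. For $x\in L$ let $\partial_x$ denote the derivation $r\mapsto xr-rx$ of $R$. Define $\beta:L\otimes L\to R$ by $\beta(x\otimes y)=\partial_x(y)$. Since $\beta(x\otimes y)$ differs from $[x,y]$ by the scalar $\omega(x\otimes y)$, we have
\begin{eqnarray}
&&\beta\bigl(\dd^N(L\otimes L)\bigr)=0,
\label{eq:b1}\\
&&\partial_x\beta(y\otimes z)=\beta(x\otimes[y,z])=\beta([x,y]\otimes z)+\beta(y\otimes[x,z]),
\label{eq:b2}\\
&&\beta(x\otimes y)\beta(x'\otimes y')-\beta(x'\otimes y')\beta(x\otimes y)=\beta([x,y]\otimes[x',y']).
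\label{eq:b3}
\end{eqnarray}

\begin{assumption}
\label{ass}
\rm
Fix $t\in A$, a nonzero $p\in\C[\lambda]$, and an integer $m\geq1$. Let $W$ denote a finite dimensional subspace of $R$ that commutes with $p(t)L$. Assume we are given finitely many $w_r\in W$ and $y_{ri}\in L$ such that in $R$,
\begin{equation}
\label{eq:rel}
\sum_r w_r\,y_{r1}y_{r2}\cdots y_{rm}\;\in\;W+WL+\cdots+WL^{m-1}.
\end{equation}
Define
\[
f=\sum_r\sum_{\sigma\in S_m}w_r\otimes y_{r\sigma(1)}\otimes\cdots\otimes y_{r\sigma(m)},
\qquad\quad
\delta=\prod_{i<j}(t_i-t_j)\prod_{i}p(t_i).
\]
\end{assumption}

\noindent
We introduce some notation. Let $E=(L\otimes L)/\dd^N(L\otimes L)$, with $A$ acting on the first factor. By (\ref{eq:b1}) the map $\beta$ is defined on $E$. Let
\[
\mathcal E=W\otimes E^{\otimes m}.
\]
By Lemma \ref{lem:comm}(iii), $\mathcal E$ is a finitely generated module over the noetherian ring $A^{\otimes m}$. Define $\mu:\mathcal E\to R$ by
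\[
\mu(w\otimes e_1\otimes\cdots\otimes e_m)=w\,\beta(e_1)\cdots\beta(e_m).
\]
Define a bilinear map $*:L^{\otimes m}\times(W\otimes L^{\otimes m})\to\mathcal E$ by
\[
(a_1\otimes\cdots\otimes a_m)*(w\otimes y_1\otimes\cdots\otimes y_m)=w\otimes(a_1\otimes y_1)\otimes\cdots\otimes(a_m\otimes y_m).
\]
It is $A^{\otimes m}$-linear in its first argument.

\begin{lemma}
\label{lem:top}
We have $\mu(a*f)=0$ for all $a\in\delta^NL^{\otimes m}$.
\end{lemma}
\pf
Define a linear map $\theta:L^{\otimes m}\to\mathrm{End}(R)$ by $\theta(a_1\otimes\cdots\otimes a_m)=\partial_{a_1}\cdots\partial_{a_m}$. We will apply $\theta(a)$ to (\ref{eq:rel}). Since $a\in(p(t)L)^{\otimes m}$, the operator $\theta(a)$ commutes with left multiplication by $W$.

Let $y_1,\ldots,y_k\in L$ with $k\leq m$. By the Leibniz rule
\[
\theta(a)(y_1\cdots y_k)=\sum_{\varphi}\theta_\varphi(a),
\]
where $\varphi$ runs over the maps $\{1,\ldots,m\}\to\{1,\ldots,k\}$. Here $\theta_\varphi$ is the linear map whose value on a pure tensor is the product of $k$ factors, the $l$th factor being obtained from $y_l$ by applying those $\partial_{a_i}$ with $\varphi(i)=l$ in their original order.

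Suppose some fiber of $\varphi$ has more than one element, and let $i<j$ denote its two smallest elements. By (\ref{eq:b2}) the corresponding factor is $\beta(a_i\otimes[a_j,z])$, where $z\in L$ does not depend on $a_i,a_j$. The bracket is $A$-bilinear, so by (\ref{eq:b1}) the map $\theta_\varphi$ vanishes on $(t_i-t_j)^NL^{\otimes m}$. Therefore $\theta_\varphi(a)=0$. In particular $\theta(a)$ kills the right-hand side of (\ref{eq:rel}).

Suppose $k=m$ and $\varphi$ is a bijection. On a pure tensor, $\theta_\varphi$ is the product of the elements $\beta(a_i\otimes y_{\varphi(i)})$ in some order. By (\ref{eq:b3}) and (\ref{eq:b1}), exchanging two adjacent factors with labels $i,j$ changes this linear map by one that vanishes on $(t_i-t_j)^NL^{\otimes m}$. So when evaluating at $a$ we may arrange the factors in the order $i=1,\ldots,m$. It follows that $\theta(a)$ sends the left-hand side of (\ref{eq:rel}) to $\mu(a*f)$.
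\epf

\noindent
For $b\in L$ the operator $\rho(b)=\ad b\otimes1+1\otimes\ad b$ on $L\otimes L$ commutes with $A\otimes A$, so it acts on $E$. By (\ref{eq:b2}),
\begin{equation}
\label{eq:equiv}
\beta(\rho(b)e)=b\,\beta(e)-\beta(e)\,b\qquad\qquad e\in E.
\end{equation}
Let $\rho_i(b)$ denote the action of $\rho(b)$ on the $i$th copy of $E$ in $\mathcal E$. These operators commute with $A^{\otimes m}$.

\begin{lemma}
\label{lem:separate}
Let $\mathcal N$ denote the largest $A^{\otimes m}$-submodule of $\mathcal E$ contained in $\ker\mu$. For $1\leq i\leq m$ there exists $k\geq0$ such that $\delta^k\rho_i(b)\mathcal N\subseteq\mathcal N$ for all $b\in L$.
\end{lemma}
\pf
Abbreviate $\bar\rho(b)=\sum_j\rho_j(b)$. For $b\in p(t)L$ we have $\mu\bar\rho(b)=\partial_b\mu$, by (\ref{eq:equiv}) and since $b$ commutes with $W$. So $\bar\rho(b)\mathcal N$ is an $A^{\otimes m}$-submodule of $\ker\mu$, and it lies in $\mathcal N$.

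On the $j$th copy of $E$, the operator $t_j$ is the action of $t$ on the first factor. Let $t_j'$ denote the action of $t$ on the second factor, so that $(t'_j-t_j)^N=0$. Write $\rho_j(b)=\rho_j^1(b)+\rho_j^2(b)$ according to the two factors. For $b\in L$ and $g\in\C[\lambda]$ we have
\[
\rho_j(g(t)b)=g(t_j)\rho^1_j(b)+g(t'_j)\rho^2_j(b).
\]
Let $\Lambda$ denote the polynomial ring in $t_1,\ldots,t_m$, viewed for the moment as indeterminates. For $G=\sum_nc_n\lambda^n\in\Lambda[\lambda]$, the operator
\begin{equation}
\label{eq:op}
\sum_nc_n\,\bar\rho\bigl(t^np(t)b\bigr)=\sum_{j}\Bigl((pG)(t_j)\,\rho_j^1(b)+(pG)(t_j')\,\rho_j^2(b)\Bigr)
\end{equation}
leaves $\mathcal N$ invariant.

In $\Lambda[\delta^{-1}][\lambda]$ the elements $(\lambda-t_j)^N$ are pairwise comaximal, and $p(\lambda)$ is invertible modulo each of them. Apply the Chinese remainder theorem and clear denominators. Since $(\lambda-t_j)^N$ is monic, we obtain $G\in\Lambda[\lambda]$ and $k\geq0$ such that in $\Lambda[\lambda]$,
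\[
pG\equiv\delta^k\pmod{(\lambda-t_i)^N},\qquad\quad pG\equiv0\pmod{(\lambda-t_j)^N}\quad(j\neq i).
\]
For this $G$ the operator (\ref{eq:op}) equals $\delta^k\rho_i(b)$.
\epf

\begin{proposition}
\label{prop:identity}
Under Assumption \ref{ass} there exists $k\geq0$ such that for all $a\in L^{\otimes m}$, the element
\[
(1\otimes\beta^{\otimes m})\bigl((\delta^ka)*f\bigr)\;\in\;R^{\otimes(m+1)}
\]
is a tensor identity of $R$.
\end{proposition}
\pf
Let $\mathcal N'$ consist of the elements of $\mathcal E$ that are sent into $\mathcal N$ by some power of $\delta$. By Lemma \ref{lem:top} we have $a*f\in\mathcal N'$ for all $a\in L^{\otimes m}$. By Lemma \ref{lem:separate}, $\mathcal N'$ is invariant under every $\rho_i(b)$. Since $\mathcal E$ is a noetherian $A^{\otimes m}$-module, there exists $k$ such that $\mathcal N''=\delta^k\mathcal N'$ lies in $\mathcal N$. Thus $\mathcal N''$ is contained in $\ker\mu$, is invariant under every $\rho_i(b)$, and contains $(\delta^ka)*f$ for all $a$.

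Let $u_1,\ldots,u_{m+1}$ denote words in the elements of $L$. Define $\mu(\tau;u_1,\ldots,u_{m+1})$ to be linear in $\tau\in\mathcal E$, with value
\[
w\,u_1\,\beta(e_1)\,u_2\cdots u_m\,\beta(e_m)\,u_{m+1}
\]
at $\tau=w\otimes e_1\otimes\cdots\otimes e_m$. It suffices to show that this vanishes for $\tau\in\mathcal N''$. We use induction on $\sum_i(m+1-i)\,\mathrm{length}(u_i)$. If this number is zero then the value is $\mu(\tau)u_{m+1}=0$. Otherwise $u_i=ub$ for some $i\leq m$ and $b\in L$. By (\ref{eq:equiv}),
\[
\mu(\tau;\ldots,ub,u_{i+1},\ldots)=\mu(\rho_i(b)\tau;\ldots,u,u_{i+1},\ldots)+\mu(\tau;\ldots,u,bu_{i+1},\ldots).
\]
Both terms on the right are zero by induction.
\epf

\section{The main result}

\noindent
We now show that each primitive ideal of $\U$ is determined by a finite dimensional piece.

\begin{definition}
\label{def:D}
\rm
Let $P$ denote a primitive ideal of $\U$, and write $R=\U/P$. Let $D=D(P)$ denote the set of $y\in L$ such that $y$ commutes in $R$ with $IL$, for some cofinite ideal $I$ of $A$.
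\end{definition}

\begin{theorem}
\label{thm:control}
Let $L$ denote a current algebra and let $\omega$ denote a local cocycle on $L$. With reference to Definition \ref{def:D} the following hold.
\begin{enumerate}
\item[\rm (i)] $D$ is an ideal of $L$, and a single cofinite ideal $I$ serves for all $y\in D$.
\item[\rm (ii)] The image of $D+\C1$ in $R$ is a finite dimensional Lie algebra.
\item[\rm (iii)] $P=(P\cap\U(D))\,\U$.
\end{enumerate}
\end{theorem}
\pf
Make $\mathrm{Hom}_\C(L,R)$ into an $A$-module by $(c\phi)(a)=\phi(ca)$. For $y\in L$ define $\phi_y(a)=\beta(a\otimes y)$. Let $H$ denote the $A$-submodule generated by all the $\phi_y$. By (\ref{eq:b1}) the surjection $A\otimes L\to H$, $c\otimes y\mapsto c\phi_y$, vanishes on $\dd^N(A\otimes L)$. So $H$ is finitely generated by Lemma \ref{lem:comm}(iii). Let $H_0$ denote its largest finite dimensional submodule. By Lemma \ref{lem:comm}(i),
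\[
D=\{y\in L\mid\phi_y\in H_0\}.
\]
(i) Take for $I$ the annihilator of $H_0$. Let $y\in D$, $b\in L$ and $a\in IL$. Then $[a,b]\in IL$, so by (\ref{eq:b2})
\[
\beta(a\otimes[b,y])=\partial_b\beta(a\otimes y)-\beta([b,a]\otimes y)=0.
\]
Hence $[b,y]\in D$.
\\
(ii) If $\phi_y=0$ then $y$ is central in $R$, so it is a scalar by Lemma \ref{lem:prim}. Since $H_0$ has finite dimension, so does the image of $D+\C1$. This image is closed under commutators by (i).
\\
(iii) Let $R_0$ denote the image of $\U(D)$ in $R$. Pick an ordered basis for a complement of $D$ in $L$, and let $y^\nu$ run over the ordered monomials in this basis. By the PBW theorem the $y^\nu$ form a basis for $\U$ as a left $\U(D)$-module. So we must show that they are left linearly independent over $R_0$ in $R$.

Suppose that $\sum_\nu w_\nu y^\nu=0$ in $R$, with the $w_\nu\in R_0$ not all zero. Let $m$ denote the largest degree of a monomial with $w_\nu\neq0$, and note that $m\geq1$. Choose $t$ by applying Lemma \ref{lem:comm}(ii) to $H$. Choose a nonzero $p\in\C[\lambda]$ with $p(t)\in I$. Then $p(t)L$ commutes with $R_0$. So Assumption \ref{ass} holds with $W$ the span of the $w_\nu$, and with the terms of degree $m$ on the left in (\ref{eq:rel}).

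By Proposition \ref{prop:identity} and Lemma \ref{lem:prim},
\begin{equation}
\label{eq:zero}
(1\otimes\beta^{\otimes m})\bigl((\delta^ka)*f\bigr)=0\qquad\qquad\mbox{for all }a\in L^{\otimes m}.
\end{equation}
Let $\hat f$ denote the image of $f$ in $W\otimes H^{\otimes m}$ under the map induced by $y\mapsto\phi_y$. The natural map
\[
W\otimes H^{\otimes m}\to\mathrm{Hom}_\C\bigl(L^{\otimes m},R^{\otimes(m+1)}\bigr)
\]
is injective, so (\ref{eq:zero}) says that $\delta^k\hat f=0$. By the choice of $t$, the image of $\hat f$ in $W\otimes(H/H_0)^{\otimes m}$ is zero. The space $L/D$ embeds in $H/H_0$, so the image of $f$ in $W\otimes(L/D)^{\otimes m}$ is zero. But the symmetrizations of the monomials $y^\nu$ of degree $m$ are linearly independent in $(L/D)^{\otimes m}$. Therefore $w_\nu=0$ for every monomial of degree $m$, a contradiction.
\epf

\begin{note}
\rm
By (ii), the image $R_0$ of $\U(D)$ is a quotient of the enveloping algebra of a finite dimensional Lie algebra. In particular $R_0$ is noetherian. So by (iii), $P$ is generated by $P\cap(L+\C1)$ and finitely many other elements.
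\end{note}

\section{Current algebras of curve type}

\noindent
Throughout this section $L$ is of curve type and $\omega=0$. Fix a $\C[t]$-basis $x_1,\ldots,x_r$ for $L$. Let $L_{\leq d}$ denote the span of the elements $t^jx_i$ with $j\leq d$.

\begin{lemma}
\label{lem:ideals}
For each $d$ there exists $n$ with the following property. Let $F\supseteq\C$ denote a field, and let $\mathfrak k$ denote an ideal of the $F$-Lie algebra $F\otimes L$ that contains a nonzero element of $F\otimes L_{\leq d}$. Then $\mathfrak k\supseteq p\,(F\otimes L)$ for some monic $p\in F[t]$ of degree $n$.
\end{lemma}
\pf
The simple Lie algebra $\C(t)\otimes_{\C[t]}L$ is central simple over its centroid $Z$, a finite extension of $\C(t)$. Since $\C$ is algebraically closed, $Z\otimes F$ is a domain. Hence $Z\otimes_{\C(t)}F(t)$ is a field, and $\mathcal L=F(t)\otimes_{\C[t]}L$ is simple.

Let $y$ denote the given element of $\mathfrak k$. Let $V_k$ denote the $F(t)$-span of the elements
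\begin{equation}
\label{eq:brackets}
[x_{i_1},[x_{i_2},\ldots[x_{i_j},y]\ldots]]\qquad\qquad1\leq j\leq k.
\end{equation}
We have $V_1\neq0$, and if $V_k=V_{k+1}$ then $V_k$ is an ideal of $\mathcal L$. Therefore $V_r=\mathcal L$. Pick $r$ independent elements (\ref{eq:brackets}) with $j\leq r$. Their $F[t]$-span lies in $\mathfrak k$, since a power of $t$ can be absorbed into $x_{i_1}$. This span contains $p\,(F\otimes L)$, where $p\neq0$ is the determinant of their coordinates. If $c$ bounds the degrees of the structure constants of $L$, then $\deg p\leq r(d+rc)$. Take $n=r(d+rc)$, and multiply $p$ by a scalar and a power of $t$.
\epf

\begin{lemma}
\label{lem:tau}
Let $J$ denote a nonzero proper ideal of $U(L)$. Then there exist $m\geq1$ and a nonzero $\tau\in L^{\otimes m}$ whose image is a tensor identity of $U(L)/J$.
\end{lemma}
\pf
Pick a nonzero element of $J$, and let $m\geq1$ denote its PBW degree. This gives an instance of Assumption \ref{ass} with $R=U(L)/J$, $W=\C1$ and $p=1$, in which $f$ is a nonzero element of $L^{\otimes m}$. Since $L$ has trivial center, there exist $a_i\in L$ with $(\ad a_1\otimes\cdots\otimes\ad a_m)f\neq0$. Multiply this tensor by $\delta^k$, with $k$ from Proposition \ref{prop:identity}. The result $\tau$ is nonzero since $L^{\otimes m}$ is free over $\C[t_1,\ldots,t_m]$. By that proposition $1\otimes\tau$ is a tensor identity, and hence so is $\tau$.
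\epf

\begin{theorem}
\label{thm:curveprim}
Let $L$ denote a current algebra of curve type. The primitive ideals of $U(L)$ are the zero ideal and the preimages of the primitive ideals of $U(L/pL)$, where $0\neq p\in\C[t]$.
\end{theorem}
\pf
Let $P$ denote a nonzero primitive ideal. By Lemmas \ref{lem:tau} and \ref{lem:prim} the map $L\to U(L)/P$ is not injective. So $pL\subseteq P$ for some $p\neq0$, by Lemma \ref{lem:ideals}. Conversely the preimage of a primitive ideal is primitive.

It remains to show that $0$ is primitive. Define a character $\ell$ of the abelian subalgebra $\C[t]x_1$ by $\ell(t^jx_1)=1/j!$. This sequence satisfies no linear recurrence, so $\ell$ does not vanish on $p\,\C[t]x_1$ for any $p\neq0$. Induce $\ell$ to $L$, and let $V$ denote an irreducible quotient of the resulting cyclic module. The generator has nonzero image in $V$, so no $pL$ with $p\neq 0$ kills $V$. By the first paragraph the annihilator of $V$ is zero.
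\epf

\noindent
To describe the prime ideals we let the polynomial $p$ vary.

\begin{definition}
\rm
For $n\geq1$ let $C_n=\C[c_1,\ldots,c_n]$ denote a polynomial ring. Let $U_n$ denote the enveloping algebra over $C_n$ of the Lie algebra
\[
(C_n\otimes L)\big/(t^n+c_1t^{n-1}+\cdots+c_n)(C_n\otimes L).
\]
There is a natural homomorphism $\iota_n:U(L)\to U_n$.
\end{definition}

\noindent
The above Lie algebra is free of rank $nr$ over $C_n$, so $U_n$ is noetherian. We will use the following standard fact \cite[Chapter 9]{MR}. In a noetherian $\C$-algebra of at most countable dimension, every prime ideal is an intersection of primitive ideals.

\begin{theorem}
\label{thm:curveprime}
Let $L$ denote a current algebra of curve type. Then the following hold.
\begin{enumerate}
\item[\rm (i)] The nonzero prime ideals of $U(L)$ are the ideals $\iota_n^{-1}(\mathfrak p)$, where $n\geq1$ and $\mathfrak p$ is a prime ideal of $U_n$.
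\item[\rm (ii)] Given a nonzero ideal $J$, one value of $n$ serves for all the primes that contain $J$.
\item[\rm (iii)] The semiprime ideals of $U(L)$ satisfy the ascending chain condition.
\item[\rm (iv)] Every prime ideal of $U(L)$ is an intersection of primitive ideals.
\end{enumerate}
\end{theorem}
\pf
(i), (ii) We may assume that $J$ is proper. Take $\tau$ from Lemma \ref{lem:tau}, pick $d$ with $\tau\in(L_{\leq d})^{\otimes m}$, and take $n\geq 1$ from Lemma \ref{lem:ideals}. Let $P\supseteq J$ denote a prime ideal. Let $F$ and $S$ denote the extended centroid and central closure of $R=U(L)/P$. By Lemma \ref{lem:prime} the $F$-linear map $F\otimes L_{\leq d}\to S$ is not injective. So the kernel of $F\otimes L\to S$ contains $p\,(F\otimes L)$ for some monic $p\in F[t]$ of degree $n$. Sending the $c_i$ to the coefficients of $p$ gives a homomorphism $U_n\to S$. Its image lies between $R$ and $RF$, so it is prime. Its kernel $\mathfrak p$ satisfies $\iota_n^{-1}(\mathfrak p)=P$.

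Conversely, $U_n$ is generated by the image of $\iota_n$ and central elements, so $\iota_n^{-1}(\mathfrak p)$ is prime. It is nonzero since it contains the determinant of the matrix $(t^{i+j}x_1)_{0\leq i,j\leq n}$. Indeed the entries commute, the determinant is nonzero in $U(L)$ by the PBW theorem, and in $U_n$ the last column is a $C_n$-linear combination of the others.
\\
(iii) Let $J_1\subseteq J_2\subseteq\cdots$ denote nonzero semiprime ideals, and take $n$ for $J_1$ as in (ii). Let $J_k'$ denote the intersection of the primes of $U_n$ that contain $\iota_n(J_k)$. By (ii) we have $J_k=\iota_n^{-1}(J_k')$. The chain $J'_k$ stabilizes since $U_n$ is noetherian.
\\
(iv) The $c_i$ act as scalars on an irreducible $U_n$-module, so such a module is irreducible over $U(L)$. Now use (i), the fact recalled above, and the primitivity of $0$.
\epf

\begin{note}
\rm
One cannot delete the word ``semiprime'' in (iii). Let $L=\g\otimes B$, where $B$ is the coordinate ring of an irreducible affine curve. Let $U_+$ and $\Omega$ denote the augmentation ideal and the Casimir element of $U(\g)$. The image of $U(L)$ in $U(\g)\otimes B$ is $\C1+U_+\otimes B$. For each subspace $B'\subseteq B$ this image has an ideal $\Omega U_+\otimes B+\Omega\otimes B'$, and these ideals are distinct.
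\end{note}

\section{The Tetrahedron algebra and the Onsager algebra}

\noindent
In this section we make Theorem \ref{thm:curveprim} explicit for $\boxtimes$ and $O$.

\medskip
\noindent
We will use the Dixmier--Moeglin theorem \cite{Dixmier,Moeglin}. It states that for a finite dimensional Lie algebra $\mathfrak a$, a prime ideal $P$ of $U(\mathfrak a)$ is primitive if and only if the quotient ring of $U(\mathfrak a)/P$ has center $\C$. The next lemma is a well-known consequence.

\begin{lemma}
\label{lem:sum}
For finite dimensional Lie algebras $\mathfrak a_1,\mathfrak a_2$, the primitive ideals of $U(\mathfrak a_1\oplus\mathfrak a_2)$ correspond bijectively to the pairs of primitive ideals of $U(\mathfrak a_1)$ and $U(\mathfrak a_2)$.
\end{lemma}
\pf
An outer tensor product of irreducible modules is irreducible. Conversely, let $R$ denote a primitive quotient, and let $R_i$ denote the image of $U(\mathfrak a_i)$. An element in the kernel of $R_1\otimes R_2\to R$ is a tensor identity of $R$, and so is any tensor identity of $R_i$. By Lemma \ref{lem:prim}, $R=R_1\otimes R_2$ and $R_i$ has no nonzero tensor identity. In particular $R_i$ is prime. If $c$ is central in its quotient ring and $r,cr\in R_i$ with $r\neq0$, then $cr\otimes r-r\otimes cr$ is a tensor identity, so $c$ is a scalar. Thus $R_i$ is primitive.
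\epf

\noindent
For $n\geq1$ let $\g_n=\sltwo\otimes\C[\varepsilon]/(\varepsilon^n)$. Let $e,f,h$ denote the standard basis of $\sltwo$, and abbreviate $x_i=x\otimes\varepsilon^i$ for $x\in\sltwo$. The elements
\[
\Omega_j=\sum_{\substack{0\leq i,l\leq n-1\\ i+l=n-1+j}}\Bigl(\tfrac12h_ih_l+e_if_l+f_ie_l\Bigr)\qquad\qquad0\leq j\leq n-1
\]
are central in $U(\g_n)$; compare \cite{RT}. The next lemma is classical for $n=1$, and for $n=2$ see \cite{BL}. Let $V_d$ denote the irreducible $\sltwo$-module of dimension $d+1$.

\begin{lemma}
\label{lem:takiff}
For each $\chi\in\C^n$ there exists a unique primitive ideal $P(n,\chi)$ of $U(\g_n)$ that contains all the $\Omega_j-\chi_j$ and contains no power of $e_{n-1}$. The primitive ideals of $U(\g_n)$ are the annihilators of the modules $V_d$ $(d\geq0)$ and the preimages of the ideals $P(k,\chi)$ $(1\leq k\leq n,\ \chi\in\C^k)$. These ideals are mutually distinct.
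\end{lemma}
\pf
Abbreviate $z=e_{n-1}$. Since $\ad z$ is locally nilpotent, we may localize at the powers of $z$. Let $\mathcal B$ denote the subalgebra of $U(\g_n)[z^{-1}]$ generated by $z^{-1}$ and all the $e_i,h_i$. On $\C[e_0,\ldots,e_{n-2},z^{\pm1}]$ the element $h_i$ induces the vector field $2\sum_je_{i+j}\,\partial/\partial e_j$. The determinant of the matrix $(e_{i+j})$ is $\pm z^n$, so these commuting vector fields form a basis for the module of all vector fields. By the PBW theorem $\mathcal B$ is the algebra of differential operators on $\C^{n-1}\times\C^\times$. It is a simple domain with center $\C$.

We have
\[
\Omega_j\;\in\;2zf_j+2\sum_{l>j}e_{n-1+j-l}f_l+\mathcal B.
\]
So $\mathcal B$ and the $\Omega_j$ generate $U(\g_n)[z^{-1}]$. The $\Omega_j$ are algebraically independent, since their symbols have the same triangular form. As $\mathcal B$ is central simple, it follows that
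\[
U(\g_n)[z^{-1}]=\mathcal B\otimes\C[\Omega_0,\ldots,\Omega_{n-1}].
\]
Let $P(n,\chi)$ denote the kernel of the map $U(\g_n)\to\mathcal B$ given by $\Omega_j\mapsto\chi_j$. It is prime and contains no power of $z$.

Let $P$ denote a primitive ideal, and let $\chi_j$ denote the scalar by which $\Omega_j$ acts. Suppose $P$ contains no power of $z$. Since $U(\g_n)/P$ is prime and noetherian, it embeds in its localization at $z$. This localization is a nonzero quotient of $\mathcal B$, so $P=P(n,\chi)$.

Suppose instead that $P$ contains a power of $z$. If $n=1$, then $P$ is the annihilator of some $V_d$, and $d$ is determined by $\chi$. If $n\geq2$, then $\mathfrak t=\sltwo\otimes\varepsilon^{n-1}$ is an abelian ideal. The radical of $P\cap U(\mathfrak t)$ is invariant under $\ad\g_n$, so it generates an ideal that is nilpotent modulo $P$. Hence $z\in P$, and so $\mathfrak t\subseteq P$.

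In either case the primitive ideals that properly contain $P(n,\chi)$ all contain a common power of $z$. Since $P(n,\chi)$ is an intersection of primitive ideals, it must be primitive. The list follows by induction on $n$.
\epf

\noindent
Let $\Pi$ denote the set consisting of the symbols $V_d$ $(d\geq0)$ and the pairs $(n,\chi)$ with $n\geq1$ and $\chi\in\C^n$. A function with values in $\Pi$ is {\it finitely supported} whenever it takes the value $V_0$ at all but finitely many points.

We identify $\boxtimes$ with $\sltwo\otimes\C[T,T^{-1},(T-1)^{-1}]$ by \cite[Theorem 11.5]{HT}. For $a\in\C\setminus\{0,1\}$, expansion in $\varepsilon=T-a$ gives a surjection $\boxtimes\to\g_n$. So by Lemma \ref{lem:takiff}, a point $a$ and an element $\pi\in\Pi$ determine a primitive quotient $R(a,\pi)$ of $U(\boxtimes)$.

\begin{theorem}
\label{thm:tet}
The zero ideal of $U(\boxtimes)$ is primitive. The nonzero primitive ideals correspond bijectively to the finitely supported functions $\pi:\C\setminus\{0,1\}\to\Pi$. The ideal for $\pi$ is the kernel of the map
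\[
U(\boxtimes)\;\to\;\bigotimes_aR(a,\pi(a))
\]
given by the coproduct.
\end{theorem}
\pf
By Example \ref{ex:map} we may apply Theorem \ref{thm:curveprim}. By the Chinese remainder theorem, each quotient $L/pL$ in that theorem is a direct sum of algebras $\g_n$ attached to distinct points $a$. Now use Lemmas \ref{lem:sum} and \ref{lem:takiff}.
\epf

\noindent
The functions $\pi$ that take only values $V_d$ give back the classification of the finite dimensional irreducible $\boxtimes$-modules.

\medskip
\noindent
We turn to $O$. Let $X,Y,Z$ denote the basis for $\sltwo$ with $[X,Y]=2X+2Y$, $[Y,Z]=2Y+2Z$, $[Z,X]=2Z+2X$. By \cite[Corollaries 11.3, 12.2]{HT}, $O$ is the free $\C[T]$-submodule of $\boxtimes$ with basis
\[
x=X\otimes1,\qquad y=Y\otimes T,\qquad z=Z\otimes(T-1).
\]
We have
\[
[x,y]=2Tx+2y,\qquad[y,z]=2(T-1)y+2Tz,\qquad[z,x]=2z+2(T-1)x.
\]
For $a\neq0,1$ the quotient $O/(T-a)^nO$ is $\g_n$. The derived algebra of $O/TO$ is spanned by the commuting elements $y,\,z-x$. That of $O/(T-1)O$ is spanned by the commuting elements $z,\,x+y$. Hence $O/(T-a)^nO$ is solvable for $a\in\{0,1\}$.

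For a finite dimensional solvable Lie algebra, the primitive ideals correspond bijectively to the orbits of the algebraic adjoint group on the dual space \cite[Chapter 6]{Dixmier}. For $a\in\{0,1\}$ let $\Pi_a$ denote the union over $n$ of these sets of orbits for $O/(T-a)^nO$. The argument for Theorem \ref{thm:tet} now gives the following.

\begin{theorem}
\label{thm:ons}
The zero ideal of $U(O)$ is primitive. The nonzero primitive ideals correspond bijectively to the triples consisting of an element of $\Pi_0$, an element of $\Pi_1$, and a finitely supported function $\C\setminus\{0,1\}\to\Pi$.
\end{theorem}

\section{The Lie algebra $\g\otimes A$}

\noindent
In this section $\g$ is a finite dimensional simple Lie algebra, and $A$ is any finitely generated commutative $\C$-algebra. Recall that the ideals of $\g\otimes A$ are the spaces $\g\otimes J$, where $J$ is an ideal of $A$.

\begin{definition}
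\rm
Let $J$ denote an ideal of $A$. Write $B=A/J$, and let $B_0$ denote the largest finite dimensional ideal of $B$. The {\it core} of an ideal of $U(\g\otimes B_0)$ is the largest ideal contained in it that is invariant under $\ad(\g\otimes B)$. An ideal $Q$ of $U(\g\otimes B_0)$ is {\it $J$-admissible} whenever it is the core of a primitive ideal and $Q\cap(\g\otimes B_0)=0$.
\end{definition}

\noindent
This notion involves only finite dimensional Lie algebras, since $\g\otimes B$ acts on $\g\otimes B_0$ through $\g\otimes(B/\mathrm{Ann}\,B_0)$. If $B_0=0$, then $Q=0$ is the only $J$-admissible ideal.

We will use a theorem of Moeglin and Rentschler \cite{MoR}, in the form given in \cite{Lorenz}. Let a connected affine algebraic group $G$ act rationally on a finite dimensional Lie algebra $\mathfrak a$ by automorphisms. Let $Q$ denote a $G$-invariant prime ideal of $U(\mathfrak a)$ such that the $G$-invariant central elements in the quotient ring of $U(\mathfrak a)/Q$ are scalars. Then $Q$ is the intersection of the $G$-translates of a primitive ideal.

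\begin{theorem}
\label{thm:map}
The primitive ideals of $U(\g\otimes A)$ correspond bijectively to the pairs $(J,Q)$, where $J$ is an ideal of $A$ and $Q$ is $J$-admissible. The ideal for $(J,Q)$ is the preimage of $Q\,U(\g\otimes B)$.
\end{theorem}
\pf
A primitive ideal $P$ meets $\g\otimes A$ in $\g\otimes J$ for a unique $J$. So we may fix $J$, write $L=\g\otimes B$, and consider the primitive ideals $P$ of $U(L)$ such that $P\cap L=0$. For such a $P$ we have $D(P)=\g\otimes B_0$. By Theorem \ref{thm:control},
\begin{equation}
\label{eq:PQ}
P=Q\,U(L),\qquad\qquad Q=P\cap U(\g\otimes B_0).
\end{equation}
It remains to show that the ideals $Q$ which occur are exactly the $J$-admissible ones.

Let $P$ be given. The minimal primes over $Q$ are invariant under $\ad L$ \cite[3.3.3]{Dixmier}, and some product of them lies in $Q$. Since $P$ is prime, $Q$ is prime. Let $G$ denote the group of $(B/\mathrm{Ann}\,B_0)$-points of the adjoint group of $\g$. This is a connected algebraic group that acts on $\g\otimes B_0$, and its Lie algebra acts as $\ad L$.

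Write $R=U(L)/P$ and $R_0=U(\g\otimes B_0)/Q$. Let $c$ denote a $G$-invariant central element of the quotient ring of $R_0$. Then $I_c=\{r\in R_0\mid cr\in R_0\}$ is a nonzero $G$-invariant ideal, and multiplication by $c$ commutes with $\ad L$ on $I_c$. Pick $0\neq r\in I_c$ and let $u$ denote a word in the elements of $L$. Moving the letters of $u$ to the right, we get
\[
ur=\sum_jr_ju_j,\qquad\qquad u(cr)=\sum_j(cr_j)u_j
\]
with $r_j\in I_c$. Hence $(cr)ur=ru(cr)$, so $cr\otimes r-r\otimes cr$ is a tensor identity of $R$. By Lemma \ref{lem:prim}, $c$ is a scalar. By the theorem quoted above, $Q$ is $J$-admissible.

Conversely, let $Q$ be $J$-admissible. Let $M$ denote an irreducible $(\g\otimes B_0)$-module whose annihilator has core $Q$. By the Artin--Rees lemma, $B$ has a cofinite ideal $I$ with $I\cap B_0=0$. Note that $IB_0=0$.

We construct a functional $\ell$ on $I$ that vanishes on no nonzero ideal of $B$ contained in $I$. By Lemma \ref{lem:comm}(ii) there exists $t\in B$ such that $I$ is torsion-free over $\C[\lambda]$, with $\lambda$ acting as $t$. Suppose $\ell$ has been defined on a finite dimensional subspace $I'$ with basis $b_1,\ldots,b_s$. The module $\C[t]I'$ is free, so for large $j$ the sum $I'+t^jI'+\cdots+t^{sj}I'$ is direct. Extend $\ell$ so that $\ell(t^{ij}b_l)$ is $1$ for $i=l$ and $0$ otherwise $(1\leq i,l\leq s)$. Then $\ell(\C[t]b)\neq0$ for every nonzero $b\in I'$. Enlarge the domain of $\ell$ and repeat, in such a way that the subspaces $I'$ exhaust $I$. This gives the required functional.

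Pick $0\neq x\in\g$. The subalgebra $(\g\otimes B_0)\oplus(x\otimes I)$ acts irreducibly on $M$, with $x\otimes b$ acting as the scalar $\ell(b)$. Induce this module to $L$, and let $V$ denote an irreducible quotient of the resulting cyclic module. Then $M$ embeds in $V$ and generates $V$. Let $P$ denote the annihilator of $V$.

The ideal $P\cap U(\g\otimes B_0)$ is invariant under $\ad L$ and kills $M$, so it lies in $Q$. It equals $Q$, since $Q\,U(L)=U(L)\,Q$ and $V=U(L)M$. Write $P\cap L=\g\otimes J'$. Then $\ell(J'\cap I)=0$, so $J'\cap I=0$. Hence $J'$ has finite dimension and lies in $B_0$. Now $\g\otimes J'\subseteq Q$, so $J'=0$. Thus $P$ is as in (\ref{eq:PQ}).
\epf

\begin{corollary}
Assume that $A$ has no nonzero finite dimensional ideal. Then $U(\g\otimes A)$ is primitive, and every irreducible module that is faithful for $\g\otimes A$ is faithful for $U(\g\otimes A)$.
\end{corollary}
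\pf
Take $J=0$ in Theorem \ref{thm:map}.
\epf

\noindent
We end the section with an application to central extensions. For $A=\C[t,t^{-1}]$ it is a theorem of Biswal and Sierra \cite{BS}.

\begin{theorem}
\label{thm:simple}
Let $A$ denote the coordinate ring of a smooth irreducible affine curve. Let $\omega=\omega_\ell$ be as in Example \ref{ex:cocycle}, with $\ell\neq0$. Then the algebra $\U$ for $\g\otimes A$ and $\omega$ is simple.
\end{theorem}
\pf
Let $P$ denote a maximal ideal of $\U$, and note that $P$ is primitive. Write $D(P)=\g\otimes J$, and take $I$ from Theorem \ref{thm:control}(i). Suppose $J\neq0$. Pick a nonconstant $a\in I$, and pick $h\in\g$ with $\kappa(h,h)\neq0$. For $b\in J$ the commutator of $h\otimes a$ and $h\otimes b$ in $\U$ is the scalar $\kappa(h,h)\ell(b\,da)$, and it lies in $P$. So $\ell$ vanishes on the nonzero submodule $J\,da$ of $\Omega_A$.

The quotient $\Omega_A/J\,da$ is supported at finitely many points. At these points any $1$-form agrees with an exact form to any given order. Therefore $\Omega_A=J\,da+dA$, so $\ell=0$, a contradiction. Thus $D(P)=0$, and $P=0$ by Theorem \ref{thm:control}(iii).
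\epf

\begin{note}
\rm
The universal central extension of $\boxtimes$ has a center of dimension two \cite{BT}. Theorems \ref{thm:tet} and \ref{thm:simple} together give all of its primitive ideals. There is exactly one for each nonzero character of the center, and the others are those of $U(\boxtimes)$.
\end{note}

\section{Suggestions for further research}

\noindent
We list three questions that our methods leave open.

\begin{problem}
\rm
For an arbitrary current algebra and local cocycle, decide which pairs $\bigl(D,\,P\cap\U(D)\bigr)$ occur in Theorem \ref{thm:control}. Express the answer in terms of the coadjoint action.
\end{problem}

\begin{problem}
\rm
Find the analog of Theorem \ref{thm:curveprim} for the $q$-Onsager algebra and for the quantum loop algebras. In particular, decide whether each proper primitive quotient is noetherian.
\end{problem}

\begin{problem}
\rm
Determine the primitive ideals for the Lie algebra of all derivations of $\boxtimes$. This algebra contains the vector fields on the line with two points removed, whose bracket is not bilinear over functions, so Section 4 does not apply as it stands. See \cite{PS} for the Poisson version of this question for the Virasoro algebra.
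\end{problem}

\begin{thebibliography}{99}

\bibitem{BL}
V.~V.~Bavula and T.~Lu.
Prime ideals of the enveloping algebra of the Euclidean algebra and a classification of its simple weight modules.
{\em J. Math. Phys.} {\bf 58} (2017) 011701.

\bibitem{BMM}
K.~I.~Beidar, W.~S.~Martindale III, and A.~V.~Mikhalev.
{\em Rings with Generalized Identities.} Marcel Dekker, New York, 1996.

\bibitem{BT}
G.~Benkart and P.~Terwilliger.
The universal central extension of the three-point $\sltwo$ loop algebra.
{\em Proc. Amer. Math. Soc.} {\bf 135} (2007) 1659--1668.

\bibitem{BP}
J.~Bergen and D.~S.~Passman.
Delta methods in enveloping rings.
{\em J. Algebra} {\bf 133} (1990) 277--312.

\bibitem{BF}
Y.~Billig and V.~Futorny.
Classification of irreducible representations of Lie algebra of vector fields on a torus.
{\em J. Reine Angew. Math.} {\bf 720} (2016) 199--216.

\bibitem{BS}
R.~Biswal and S.~J.~Sierra.
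Ideals in enveloping algebras of affine Kac--Moody algebras. Preprint, 2021.

\bibitem{Chari}
V.~Chari.
Annihilators of Verma modules for Kac--Moody Lie algebras.
{\em Invent. Math.} {\bf 81} (1985) 47--58.

\bibitem{DR}
E.~Date and S.~S.~Roan.
The structure of quotients of the Onsager algebra by closed ideals.
{\em J. Phys. A} {\bf 33} (2000) 3275--3296; {\tt arXiv:math/9911018}.

\bibitem{Davies}
B.~Davies.
Onsager's algebra and superintegrability.
{\em J. Phys. A} {\bf 23} (1990) 2245--2261.

\bibitem{Dixmier}
J.~Dixmier.
{\em Enveloping Algebras.} Graduate Studies in Mathematics 11, Amer. Math. Soc., Providence, 1996.

\bibitem{Elduque}
A.~Elduque.
The $S_4$-action on the Tetrahedron algebra.
{\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 137} (2007) 1227--1248.

\bibitem{Hartwig}
B.~Hartwig.
The Tetrahedron algebra and its finite-dimensional irreducible modules.
{\em Linear Algebra Appl.} {\bf 422} (2007) 219--235.

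\bibitem{HT}
B.~Hartwig and P.~Terwilliger.
The Tetrahedron algebra, the Onsager algebra, and the $\sltwo$ loop algebra.
{\em J. Algebra} {\bf 308} (2007) 840--863; {\tt arXiv:math-ph/0511004}.

\bibitem{Kassel}
C.~Kassel.
K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra.
{\em J. Pure Appl. Algebra} {\bf 34} (1984) 265--275.

\bibitem{Lorenz}
M.~Lorenz.
Group actions and rational ideals.
{\em Algebra Number Theory} {\bf 2} (2008) 467--499.

\bibitem{Mart}
W.~S.~Martindale III.
Prime rings satisfying a generalized polynomial identity.
{\em J. Algebra} {\bf 12} (1969) 576--584.

\bibitem{MR}
J.~C.~McConnell and J.~C.~Robson.
{\em Noncommutative Noetherian Rings.} Graduate Studies in Mathematics 30, Amer. Math. Soc., Providence, 2001.

\bibitem{Moeglin}
C.~Moeglin.
Id\'eaux primitifs des alg\`ebres enveloppantes.
{\em J. Math. Pures Appl.} {\bf 59} (1980) 265--336.

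\bibitem{MoR}
C.~Moeglin and R.~Rentschler.
Orbites d'un groupe alg\'ebrique dans l'espace des id\'eaux rationnels d'une alg\`ebre enveloppante.
{\em Bull. Soc. Math. France} {\bf 109} (1981) 403--426.

\bibitem{NSS}
E.~Neher, A.~Savage, and P.~Senesi.
Irreducible finite-dimensional representations of equivariant map algebras.
{\em Trans. Amer. Math. Soc.} {\bf 364} (2012) 2619--2646.

\bibitem{Onsager}
L.~Onsager.
Crystal statistics. I. A two-dimensional model with an order-disorder transition.
{\em Phys. Rev.} {\bf 65} (1944) 117--149.

\bibitem{PS}
A.~V.~Petukhov and S.~J.~Sierra.
The Poisson spectrum of the symmetric algebra of the Virasoro algebra.
{\em Compos. Math.} {\bf 159} (2023) 933--984.

\bibitem{RT}
M.~Ra\"{\i}s and P.~Tauvel.
Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie.
{\em J. Reine Angew. Math.} {\bf 425} (1992) 123--140.

\bibitem{Rose}
J.~E.~Roseblade.
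Prime ideals in group rings of polycyclic groups.
{\em Proc. London Math. Soc.} {\bf 36} (1978) 385--447.

\bibitem{Stokman}
J.~V.~Stokman.
Generalized Onsager algebras.
{\em Algebr. Represent. Theory} {\bf 23} (2020) 1523--1541; {\tt arXiv:1810.07408}.

\bibitem{Zal}
A.~E.~Zalesskii.
Irreducible representations of finitely generated nilpotent torsion-free groups.
{\em Math. Notes} {\bf 9} (1971) 117--123.

\end{thebibliography}

\end{document}
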